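\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\TT}{\mathbb T}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{The nonlinear fate of the tensor instability in Eddington-inspired gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow the tensor instability of Eddington-inspired Born-Infeld gravity in the full nonlinear theory, with no symmetry assumption. For $\kappa>0$ we prove global existence to the past for all small perturbations of the loitering universe and find their asymptotic form. The density stays bounded, but for generic data the scalar curvature of the physical metric diverges exponentially. A circularly polarized wave of any wave number and arbitrarily small amplitude produces a curvature singularity at finite proper time. For $\kappa<0$ we prove that a regular bounce requires an irrotational fluid and a bounce surface of constant curvature.
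\end{abstract}

\maketitle

\textit{Introduction}.-
It is an old question whether a classical theory of gravity can do without an initial singularity. One attempt starts from Eddington's affine theory \cite{Edd}, which Ba\~nados and Ferreira \cite{BF} coupled to matter through the action
\begin{equation}
S=\frac1\kappa\int d^4x\left[\sqrt{|g_{\mu\nu}+\kappa R_{\mu\nu}(\Gamma)|}-\lambda\sqrt{|g|}\right]+S_m[g,\Psi],
\end{equation}
in units $8\pi G=1$. The connection $\Gamma$ turns out to be that of an auxiliary metric $q$, and the field equations are
\begin{equation}\label{field}
q_{\mu\nu}=g_{\mu\nu}+\kappa R_{\mu\nu}(q),\qquad
\sqrt{|q|}\,q^{\mu\nu}=\sqrt{|g|}\,(\lambda g^{\mu\nu}-\kappa T^{\mu\nu}).
\end{equation}
A radiation-filled FLRW universe then loiters at finite density in the infinite past if $\kappa>0$, and bounces if $\kappa<0$ \cite{BF,Scargill}.

In Ref.~\cite{EBF} both solutions were shown to be linearly unstable to tensor modes, and it was asked whether nonlinear evolution could stabilize them. The linear analysis was extended to scalar and vector modes in Ref.~\cite{Yang}, and to a time-dependent equation of state in Ref.~\cite{Avelino}. The nonlinear studies of this question that we know of use Bianchi I models \cite{Cho,Harko,Beltran}. There the shear diverges at the bounce \cite{Beltran}, while the loitering phase was found to have no curvature singularity \cite{Cho} and no shear instability \cite{Beltran}. Its tensor instability has therefore been regarded as mild. We show that this picture changes once the perturbation depends on position.

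Our proofs draw on several earlier ideas. In Ref.~\cite{DS} Eq.~(\ref{field}) was rewritten as Einstein's equations for $q$ with an apparent fluid, which becomes stiff in the loitering limit. Stable Big Bang formation is known for an exactly stiff fluid or a scalar field \cite{RS,FRS}. Those theorems do not cover the apparent fluid, whose sound speed varies and exceeds one, but we borrow from Ref.~\cite{FRS} the interpolation between crude high-order and sharp low-order estimates. Our comoving frame is that of Ref.~\cite{Friedrich}, although we do not evolve the Weyl tensor. Related frame systems for scalar fields appear in Refs.~\cite{FRS,BO}. The curvature term that drives the divergence is the one identified in general relativity in Ref.~\cite{BKL}.

\medskip
\textit{Nonlinear perturbations in the Eddington Born-Infeld theory}.-
We set $|\kappa|=1$ and take a perfect fluid with a smooth equation of state $p(\rho)$. Let $u$ be its $g$-unit velocity, directed to the \emph{past}. The second equation in (\ref{field}) relates the two metrics by
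\begin{gather}
g=-u\otimes u+h,\qquad q=-U\,u\otimes u+V h,\\
U=B^3/A,\qquad V=AB,\qquad A^2=\lambda+\kappa\rho,\qquad B^2=\lambda-\kappa p .
\end{gather}
The first becomes the Einstein-Euler system for $q$, with density $\mu$ and pressure $P$ given by \cite{DS}
\begin{equation}\label{app}
\kappa\mu=\tfrac12\left(U^{-1}-3V^{-1}\right)+1,\qquad
\kappa P=\tfrac12\left(U^{-1}+V^{-1}\right)-1 .
\end{equation}
Put $c^2=dP/d\mu$ and $dF=dP/(\mu+P)$.

Take a $q$-orthonormal frame $e_0=U^{-1/2}u$, $e_I$ ($I=1,2,3$), Fermi propagated along the flow:
\begin{equation}
\nabla_0e_0=a_Ie_I,\quad \nabla_0e_I=a_Ie_0,\quad
\nabla_Ie_0=\chi_{IJ}e_J,\quad \nabla_Ie_J=\chi_{IJ}e_0+\gamma_{IJK}e_K .
\end{equation}
Split $\chi=\Theta+\omega$ into symmetric and antisymmetric parts, and let $\theta=\tr\chi$. A dot denotes $e_0$, a ring denotes the trace-free part, and $D_I$ is the derivative with connection $\gamma$; for example $D_Ia_J=e_Ia_J-\gamma_{IJK}a_K$. The commutators are
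\begin{equation}\label{comm}
[e_0,e_I]=a_Ie_0-\chi_{IJ}e_J,\qquad
[e_I,e_J]=2\omega_{IJ}e_0+(\gamma_{IJK}-\gamma_{JIK})e_K ,
\end{equation}
and the curvature $\cR_{abcd}=q(R(e_a,e_b)e_c,e_d)$ is
\begin{subequations}\label{riem}
\begin{align}
\cR_{0I0J}&=\dot\chi_{IJ}+\chi_{IK}\chi_{KJ}-D_Ia_J-a_Ia_J,\label{r1}\\
\cR_{0IJK}&=\dot\gamma_{IJK}+\chi_{IL}\gamma_{LJK}+\chi_{IJ}a_K-\chi_{IK}a_J,\\
\cR_{JK0I}&=D_J\chi_{KI}-D_K\chi_{JI}-2\omega_{JK}a_I,\\
\cR_{KIJK}&=e_K\gamma_{IJK}-e_I\gamma_{KJK}+\theta\chi_{IJ}-\chi_{IK}\chi_{KJ}+(\text{quadratic in }\gamma).
\end{align}
\end{subequations}
Euler's equations read $\dot F=-c^2\theta$ and $e_IF=-a_I$. With $b_J=a_J+\gamma_{KJK}$ we obtain
\begin{subequations}\label{evol}
\begin{align}
\dot\chi_{IJ}&=-\theta\chi_{IJ}+e_Ib_J-e_K\gamma_{IJK}+\kappa^{-1}(1-V^{-1})\delta_{IJ}+Q_{IJ},\label{e1}\\
\dot\gamma_{IJK}&=D_J\chi_{KI}-D_K\chi_{JI}-\chi_{IL}\gamma_{LJK}-2\omega_{JK}a_I-\chi_{IJ}a_K+\chi_{IK}a_J,\label{e2}\\
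\dot a_I&=e_I(c^2\theta)+c^2\theta a_I-\chi_{IJ}a_J,\label{e3}\\
\dot\omega&=c^2\theta\omega-\Theta\omega-\omega\Theta,\label{e4}\\
D_K\chi_{JK}&=e_J\theta+2\omega_{KJ}a_K,\label{e5}
\end{align}
\end{subequations}
where $Q$ is quadratic in $(a,\gamma)$. Equations (\ref{e1}) and (\ref{e5}) are the $IJ$ and $0J$ field equations, and (\ref{e2}) is $\cR_{0IJK}=\cR_{JK0I}$. Applying (\ref{comm}) to $F$ gives (\ref{e3}) and $D_{[I}a_{J]}=c^2\theta\omega_{IJ}$. The antisymmetric part of (\ref{r1}) then gives (\ref{e4}).

This system can be made symmetric hyperbolic. Write $\simeq$ for equality up to undifferentiated terms. By (\ref{e4}), $\dot\chi_{JI}\simeq\dot\chi_{IJ}$. By (\ref{e2}) and (\ref{e5}), $\dot\gamma_{KJK}\simeq0$ and $e_J\theta\simeq e_I\chi_{JI}$. Hence
\begin{equation}\label{sym}
\dot\chi_{JI}\simeq e_Ib_J-e_K\gamma_{IJK},\qquad
\tfrac12\dot\gamma_{IJK}\simeq\tfrac12(e_J\chi_{KI}-e_K\chi_{JI}),\qquad
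c^{-2}\dot b_J\simeq e_I\chi_{JI}.
\end{equation}
Contracting the right-hand sides with test fields $(\chi'_{JI},\gamma'_{IJK},b'_J)$ gives
\[
\chi'_{JI}e_Ib_J+b'_Je_I\chi_{JI}-\chi'_{JI}e_K\gamma_{IJK}-\gamma'_{IJK}e_K\chi_{JI},
\]
whose coefficient matrices are symmetric. We now treat the two signs of $\kappa$ in turn.

\medskip
$\bullet$ \textit{Case with $\kappa>0$}.-
Assume that at some density $\rho_*$ we have $p(\rho_*)=\lambda$, $p'(\rho_*)>0$ and $\lambda+\rho_*>0$. For $\lambda>0$ this covers $p=w\rho$ with any $w>0$. The loitering phase is the limit $B\to0$, near which $\rho$ and $A$ are smooth functions of $B^2$. Let $r=U/V=B^2/A^2$ and $j=d\ln V/d\ln U=\frac13+O(B^2)$. From (\ref{app}),
\begin{equation}
c^2=\frac{1+rj}{1-3rj},\qquad \nu\equiv-\frac{d\ln\sqrt U}{dF}=\frac{1-r}{1+rj}.
\end{equation}
Both are smooth in $B$ and equal to $1+O(B^2)$, and $dc^2/dF=O(B^2)$.

We perturb the flat FLRW solution on $\TT^3$ at an early slice, on which the background has $B=\beta\ll1$. A subscript $\beta$ marks background values there. The data are two smooth symmetric matrix fields $(\mathsf h,\mathsf K)$. The $q$-metric of the slice is $V_\beta\mathsf h$. Its second fundamental form has components $U_\beta^{-1/2}\mathsf K$ in the orthonormal frame $V_\beta^{-1/2}(\mathsf h^{-1/2})_{Ii}\partial_i$. The background is $\mathsf h=1$, $\mathsf K=-\cH_\beta1$, where
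\[
\cH_\beta=(U_\beta\mu_\beta/3)^{1/2}=\cH+O(\beta^2),\qquad \cH=1/\sqrt6 .
\]
Let $\mathcal U_\beta$ be the set of smooth data within distance $\beta$ of the background in the Sobolev space $H^{N+3}$, with the $C^\infty$ topology.

These data are free, because the constraints only fix the density and the fluid velocity $v$ relative to the normal:
\begin{align}
U_\beta\Big[\frac{\mu+P}{1-v^2}-P\Big]&=\tfrac12\big[(\tr\mathsf K)^2-|\mathsf K|^2+r_\beta R(\mathsf h)\big],\nonumber\\
U_\beta\frac{\mu+P}{1-v^2}\,v&=r_\beta^{1/2}\,(d\,\tr\mathsf K-\mathrm{div}\,\mathsf K).\label{constr}
\end{align}
The left sides are smooth in $(\beta,B/\beta,v)$ down to $\beta=0$, where $U_\beta\mu=U_\beta P=\frac12(\beta/B)^3$. The implicit function theorem gives $B/\beta=1+O(\beta)$ and $v=O(\beta^2)$ in $H^{N+1}$. So $\mathcal U_\beta$ represents all small perturbations: scalar, vector and tensor.

We use comoving coordinates $(T,x)$ with $u=\partial_T$. Thus $T$ is the physical proper time along the flow, measured backwards from the initial slice. We fix $m=13$ and write $\|\cdot\|_m$ for the norm of $C^m(\TT^3)$.

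\medskip
\textbf{Theorem 1.} \textit{There is an $N$ such that, for all small $\beta$, every element of $\mathcal U_\beta$ has a smooth development on $[0,\infty)\times\TT^3$. The density tends to $\rho_*$ exponentially, and in $C^m$}
\begin{equation}\label{limit}
g=-(dT+\alpha)^2+\big(e^{2T\Sigma}\big)_{IJ}\,\zeta^I\zeta^J+O(e^{-\cH T/2}).
\end{equation}
\textit{Here $\alpha$, the coframe $\zeta^I$ and the symmetric trace-free matrix $\Sigma$ depend only on $x$. They depend continuously on the data in $C^m$, and}
\begin{equation}\label{near}
\Sigma=\mathring{\mathsf K}+O(\beta^{3/2}),\qquad \zeta^I=dx^I+O(\beta),\qquad \alpha=O(\beta).
\end{equation}

To first order, Eq.~(\ref{limit}) contains the growing mode $h_{ij}=2T\Sigma_{ij}$ of Ref.~\cite{EBF}. The nonlinear terms exponentiate this mode instead of saturating it.

\smallskip
\textit{Proof.} We use standard local theory \cite{CB}. Smooth Einstein-Euler data on a compact slice, with $\mu+P>0$ and $c^2>0$, have a unique smooth local development, continuous in the data, if the slice is spacelike for both the light cone and the sound cone. These conditions make the system symmetric hyperbolic in harmonic coordinates, so $c>1$ does no harm. Constants $C$ below do not depend on $\beta$ or $T$.

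\textit{Step 1: rescaled equations.} A bar denotes multiplication by $\sqrt U$. Thus $\bar e_0=\partial_T$, $\bar e_I=\bar e_I^0\partial_T+\bar e_I^i\partial_i$, and
\[
\partial_T\ln\sqrt U=\nu c^2\bar\theta,\qquad \bar e_I\ln\sqrt U=\nu\bar a_I .
\]
Equations (\ref{comm}) and (\ref{evol}) become
\begin{subequations}\label{bar}
\begin{align}
\partial_TB&=\big(\tfrac23+O(B^2)\big)\bar\theta B,\label{b1}\\
[\partial_T,\bar e_I]&=(1-\nu)\bar a_I\partial_T+(\nu c^2\bar\theta\,\delta_{IJ}-\bar\chi_{IJ})\bar e_J,\label{b2}\\
\partial_T\bar a_I&=c^2\bar e_I\bar\theta+(c^2-dc^2/dF)\bar\theta\bar a_I-\bar\chi_{IJ}\bar a_J,\\
\partial_T\bar\gamma_{IJK}&=\nu c^2\bar\theta\bar\gamma_{IJK}-\bar\chi_{IL}\bar\gamma_{LJK}+\bar D_J\bar\chi_{KI}-\bar D_K\bar\chi_{JI}\nonumber\\
&\quad+(\bar\chi_{IK}-\nu\bar\chi_{KI})\bar a_J-(\bar\chi_{IJ}-\nu\bar\chi_{JI})\bar a_K-2\bar\omega_{JK}\bar a_I,\\
\partial_T\bar\omega&=(1+\nu)c^2\bar\theta\bar\omega-\bar\Theta\bar\omega-\bar\omega\bar\Theta,\\
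\partial_T\bar\Theta_{IJ}&=(\nu c^2-1)\bar\theta\bar\Theta_{IJ}+(U-r)\delta_{IJ}+\bar e_{(I}\bar b_{J)}-\bar e_K\bar\gamma_{(IJ)K}+Q'_{IJ},
\end{align}
\end{subequations}
with $Q'$ quadratic in $(\bar a,\bar\gamma)$. All coefficients are smooth at $B=0$. Define
\[
X=\bar\Theta+\cH1,\qquad Z_1=(B,\bar e_I^0,\bar e_I^i),\qquad Z_2=(\bar a,\bar\gamma,\bar\omega),
\]
and let $Z=(Z_1,Z_2)$ and $W=(X,Z)$. At $W=0$ we have $\bar\chi=-\cH1$ and $\bar\theta=-3\cH$. The terms of $\bar D\bar\chi$ that contain $\bar\gamma$ vanish when $\bar\chi$ is a multiple of the identity. Hence (\ref{bar}) has the form
\begin{subequations}\label{low}
\begin{align}
\partial_TZ_1&=-2\cH Z_1+W*Z_1,\label{l1}\\
\partial_TZ_2&=-\mathrm{diag}(2\cH,2\cH,4\cH)Z_2+W*Z_2+\bar eW,\label{l2}\\
\partial_TX&=Z*Z+\bar eW.\label{l3}
\end{align}
\end{subequations}
Here $*$ is a bilinear expression and $\bar eW$ is a linear combination of the derivatives $\bar e_IW$, both with coefficients smooth in $W$.

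The same solution also satisfies (\ref{b1}), (\ref{b2}) and the rescaled form of (\ref{sym}). After the linear change from $\bar a$ to $\bar b$, these form a system
\begin{equation}\label{high}
\mathcal A^0(W)\partial_TW+\mathcal A^i(W)\partial_iW=\mathcal F(W),
\end{equation}
with smooth symmetric matrices, $\mathcal A^0(0)>0$, $\mathcal A^i(0)=0$ and $\mathcal F(0)=0$.

Choose the initial $e_I$ by boosting the frame of the slice with velocity $v$. The initial connection coefficients are then smooth functions of $\mathsf K$ and of $\mathsf h$, $B/\beta$, $v$ and their first derivatives, since Euler's equations eliminate the normal derivatives. After rescaling, each spatial derivative carries a factor $r_\beta^{1/2}=O(\beta)$. So at $T=0$, in $H^N$,
\begin{equation}\label{init}
W=O(\beta),\qquad \mathring{\bar\Theta}=\mathring{\mathsf K}+O(\beta^2),\qquad r^{-1/2}\bar e_I=\partial_I+O(\beta).
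\end{equation}

\textit{Step 2: high derivatives.} Suppose that $\|W\|_m\le\beta^{1/2}$ on some interval $[0,T_*)$. Let
\[
E^2=\sum_{|\sigma|\le N}\int\partial^\sigma W\cdot\mathcal A^0\,\partial^\sigma W .
\]
Solve (\ref{high}) for $\partial_TW$, differentiate, multiply by $\mathcal A^0\partial^\sigma W$ and integrate by parts. The linear term $\mathcal F'(0)W$ has constant coefficients. It contributes at most $L_0E^2$, with $L_0$ \emph{independent of $N$}. By the Moser product and commutator inequalities \cite{Taylor}, all other terms contribute at most $C_N\|W\|_1E^2$. For small $\beta$ this gives
\[
\|W\|_{H^N}\le C\beta e^{LT},\qquad L=L_0+1 .
\]
Now fix $N\ge m+4$ with $(m+4)L/N\le\cH/4$. Sobolev embedding and interpolation between $L^2$ and $H^N$ give
\begin{equation}\label{interp}
\|W\|_{m+1}\le C\|W\|_{H^{m+4}}\le C\beta^{1/2}e^{\cH T/4}.
\end{equation}

\textit{Step 3: low derivatives.} We read (\ref{low}) as ordinary differential equations in the Banach algebra $C^m$. Equation (\ref{l1}) contains no spatial derivatives, so Gronwall's inequality gives
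\[
\|Z_1\|_m\le C\beta e^{-7\cH T/4}.
\]
By (\ref{high}), $\|\partial_TW\|_m\le C\|W\|_{m+1}$. With (\ref{interp}) this yields
\[
\|\bar eW\|_m\le C\|Z_1\|_m\|W\|_{m+1}\le C\beta^{3/2}e^{-3\cH T/2}.
\]
Equations (\ref{l2}) and (\ref{l3}) then give
\begin{equation}\label{decay}
\|Z\|_m+\|\partial_TZ\|_m\le C\beta e^{-3\cH T/2},\qquad
\|\partial_TX\|_m\le C\beta^{3/2}e^{-3\cH T/2}.
\end{equation}
Hence $\|W\|_m\le C\beta$, which improves the assumption of Step 2. By continuity these bounds hold as long as the solution exists.

If the maximal time of existence were finite, the energy estimate at every order would extend $W$ smoothly to that time. There $B>0$ and $\det\bar e_I^i\neq0$, by (\ref{b1}) and (\ref{b2}). The final slice would be spacelike for both cones, because $\bar e_I^0$ is small. Local existence would then continue the solution, a contradiction. So the solution is global. By (\ref{decay}), $B\to0$ and $\mathring{\bar\Theta}$ converges to a limit $\Sigma$, which obeys (\ref{near}) by (\ref{init}).

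\textit{Step 4: the physical metric.} The frame $\hat e_0=\partial_T$, $\hat e_I=r^{-1/2}\bar e_I$ is $g$-orthonormal. From (\ref{b2}),
\[
[\partial_T,\hat e_I]=O(B)\,\bar a_I\partial_T-M_{IJ}\hat e_J,\qquad
M=\bar\chi-j\nu c^2\bar\theta\,1=\mathring{\bar\Theta}+\bar\omega+O(B^2).
\]
By (\ref{decay}), $M-\Sigma$ and $\partial_TM$ are $O(\beta e^{-3\cH T/2})$ in $C^m$, while $\|e^{\pm T\Sigma}\|_m\le Ce^{C\beta T}$. The components of $\tilde f_I=(e^{T\Sigma})_{IJ}\hat e_J$ therefore satisfy
\[
\partial_T\tilde f=e^{T\Sigma}(\Sigma-M)e^{-T\Sigma}\tilde f+e^{T\Sigma}O(B)\,\bar a\,\partial_T ,
\]
a linear equation whose coefficients and source are $O(\beta e^{-\cH T})$. It follows that
\begin{equation}\label{frame}
\hat e_I=(e^{-T\Sigma})_{IJ}\big(f_J+O(\beta e^{-\cH T})\big),\qquad f_J=\partial_J+O(\beta),
\end{equation}
with $f_J$ independent of $T$. The error bound holds in $C^m$, and also for the first two $T$-derivatives of the error. The coframe dual to $(\partial_T,f_I)$ is $(dT+\alpha,\zeta^I)$, which gives (\ref{limit}) and the rest of (\ref{near}). Finally, $\Sigma$ and $f_I$ are uniform limits of quantities that are continuous in the data, so they are continuous too. \hfill$\square$

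\smallskip
The proof works equally for data of size $C\beta$, and for data that depend on an additional periodic parameter. The parameter is treated as a fourth spatial coordinate, along which $\bar e_I$ has no component. We apply this to the data $(\mathsf h,\mathsf K+\beta\eta\phi)$, $|\eta|\le1$, extended periodically in $\eta$ with a cutoff. Here $(\mathsf h,\mathsf K)\in\mathcal U_\beta$ and $\phi(x)$ is a fixed symmetric trace-free field. For $\beta$ small, depending on $\phi$, we get
\begin{equation}\label{param}
\Sigma=\mathring{\mathsf K}+\beta\eta\phi+O(\beta^{3/2}),\qquad \zeta^I=dx^I+O(\beta)\qquad\text{in }C^m(\TT^3\times[-1,1]).
\end{equation}

We turn to the curvature. Near a point where $\Sigma$ has distinct eigenvalues $s_1>s_2>s_3$, rotate the $\zeta^I$ so that $\Sigma$ is diagonal. Note that $s_1>0$. Define the \emph{twists} $\tau_I$ by $\zeta^I\wedge d\zeta^I=\tau_I\,\zeta^1\wedge\zeta^2\wedge\zeta^3$, with no sum. They vanish in Bianchi I models.

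\medskip
\textbf{Theorem 2.} \textit{Let $\beta$ be small.}

\textit{(a) Along the flow line through a point where the $s_I$ are distinct, the Ricci scalar of $g$ satisfies}
\begin{equation}\label{blow}
\lim_{T\to\infty}e^{-4s_1T}R(g)=-\tfrac12\tau_1^2 .
\end{equation}

\textit{(b) For each $x$ there is an open dense subset of $\mathcal U_\beta$ on which the $s_I(x)$ are distinct and $\tau_1(x)\ne0$. For a residual set of data, $R(g)\to-\infty$ exponentially along an open dense set of flow lines.}

\smallskip
\textit{Proof.} (a) Rotate the $\hat e_I$ together with the $\zeta^I$, and write $[\hat e_a,\hat e_b]=C^c_{ab}\hat e_c$. No sums are taken in the next two displays. Up to exponentially decaying errors, (\ref{frame}) gives
\[
[\hat e_I,\hat e_J]=e^{-(s_I+s_J)T}\big([f_I,f_J]-f_I(s_JT)f_J+f_J(s_IT)f_I\big).
\]
Let $(I,J,K)$ be a cyclic permutation of $(1,2,3)$. Since $s_1+s_2+s_3=0$, for large $T$
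\[
C^K_{IJ}=-\tau_Ke^{2s_KT}+o(1),\quad C^I_{IJ},\,C^J_{IJ}=O(Te^{-s_3T}),\quad C^0_{IJ}=O(e^{s_1T}),\quad C^a_{0I}=O(1).
\]
We have $-s_3=s_1+s_2<2s_1$. So every coefficient other than $C^1_{23}=-C^1_{32}$ is $o(e^{2s_1T})$. A frame derivative costs at most a factor $O(Te^{-s_3T})$, so all derivatives $\hat e_dC^c_{ab}$ are $o(e^{4s_1T})$.

The Ricci scalar is a universal linear combination of these derivatives and of products of two $C$'s. The coefficient of $(C^1_{23})^2$ is $-\frac12$, as one reads off from the Heisenberg group, for which this is the only structure constant \cite{Milnor}. This proves (\ref{blow}).

(b) We express the condition as the nonvanishing of a polynomial. Let $\nabla$ now be the connection of the metric $\sum_I\zeta^I\zeta^I$, and set
\[
\Pi(s)=\Sigma^2+s\Sigma+\big(s^2-\tfrac12\tr\Sigma^2\big)1,\qquad
t(s)=\epsilon_{abc}\,\Pi(s)_{ad}\big[\nabla_b(\Sigma^2)_{cd}+s\nabla_b\Sigma_{cd}\big].
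\]
Then $\Pi(s_I)=\Delta_I\,\zeta^I\otimes\zeta^I$ with $\Delta_I=\prod_{J\ne I}(s_I-s_J)$. In particular $t(s_I)=0$ if $s_I$ is a repeated eigenvalue. If it is simple, the bracket in $t(s_I)$ can be replaced by $\nabla_b\Pi(s_I)_{cd}$, because the additional terms are symmetric in $a,c$. This gives $t(s_I)=\pm\Delta_I^2\tau_I$.

The product $\mathcal P=t(s_1)t(s_2)t(s_3)$ is symmetric in the eigenvalues. It is therefore a polynomial in $(\Sigma,\nabla\Sigma)$, homogeneous of degree $12$. It is nonzero exactly when the eigenvalues are distinct and all three twists are nonzero. By Theorem 1, $\mathcal P(x)\neq0$ is an open condition on the data.

For density, choose $\phi$ with distinct eigenvalues at $x$ and with eigenvectors $\mathbf e_I+y\times\mathbf e_I+O(|y|^2)$ at $x+y$, where $\mathbf e_I$ is the Cartesian basis. In flat space all three twists equal $-2$ at $x$, so $\mathcal P(\phi,\partial\phi)\ne0$ there. Translates of a single $\phi$ serve for all $x$. Along the family (\ref{param}), with $m=13$,
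\[
\beta^{-12}\,\frac{d^{12}\mathcal P(x)}{d\eta^{12}}=12!\,\mathcal P(\phi,\partial\phi)+O(\beta^{1/2})\neq0 .
\]
By Rolle's theorem $\mathcal P(x)$ vanishes for at most twelve values of $\eta$. So every element of $\mathcal U_\beta$ is a limit of data with $\mathcal P(x)\ne0$.

Now intersect these open dense sets over a countable dense set of points $x$. The result is residual, hence dense by Baire's theorem. For such data the continuous function $\mathcal P$ is nonzero on an open dense subset of $\TT^3$, and (a) applies there. \hfill$\square$

\smallskip
The flow lines have infinite proper length. For a single tensor mode, however, the divergence is reached in finite time by other observers. Consider a circularly polarized wave of integer wave number $k\neq0$:
\begin{gather*}
\mathsf h=1,\qquad \mathsf K=-\cH_\beta1+\beta\eta\,\phi_k,\\
\phi_k=\cos kz\,(dx^2-dy^2)+2\sin kz\,dx\,dy=(\sigma^1)^2-(\sigma^2)^2,\\
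\sigma^1=\cos\tfrac{kz}2\,dx+\sin\tfrac{kz}2\,dy,\qquad \sigma^2=-\sin\tfrac{kz}2\,dx+\cos\tfrac{kz}2\,dy,\qquad\sigma^3=dz .
\end{gather*}

\textbf{Theorem 3.} \textit{Fix $k$ and let $\beta$ be small. For every $0<\eta\le1$, the metric $g$ has past-incomplete timelike and null geodesics. Along them, as the affine parameter $\ell$ approaches its finite end point $\ell_*$,}
\begin{equation}
R(g)\sim-\,\mathrm{const}\times(\ell_*-\ell)^{-4s_1/|s_3|},
\end{equation}
\textit{with a positive constant. For small $\eta$ these data also have an open neighbourhood in $\mathcal U_\beta$ on which $R(g)\to-\infty$ along every flow line.}

\smallskip
\textit{Proof.} On the universal cover the data are invariant under translations in $x$ and $y$, under screw motions along $z$, and under half-turns about the three axes of the frame $\sigma^I$ at any point. By uniqueness so is the solution. Hence it has the diagonal Bianchi VII$_0$ form
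\[
g=-dT^2+\textstyle\sum_IY_I(T)^2(\sigma^I)^2 .
\]
At $\eta=0$ we have $\Sigma=0$. Integrating the $\eta$-derivative of (\ref{param}) gives $\Sigma=\beta\eta\,[\phi_k+O(\beta^{1/2})]$. The eigenvalues are therefore distinct. The largest, $s_1>0$, belongs to $\sigma^1$, and the smallest, $s_3<0$, belongs to $\sigma^2$. Since $\sigma^1\wedge d\sigma^1\neq0$, Eq.~(\ref{blow}) gives $R(g)\sim-\mathrm{const}\times e^{4s_1T}$.

A half-turn about a $\sigma^2$ axis fixes a two-dimensional surface, which is therefore totally geodesic. Its metric is $-dT^2+Y_2^2d\xi^2$, with $Y_2\sim\mathrm{const}\times e^{s_3T}$. A geodesic in it with momentum $p_\xi\ne0$ obeys
\[
(dT/d\ell)^2=\varepsilon+p_\xi^2/Y_2^2,
\]
where $\varepsilon=1$ or $0$. So $\ell$ has a finite limit and $\ell_*-\ell\sim\mathrm{const}\times e^{s_3T}$, which gives the stated rate. The last claim holds because distinct eigenvalues and $\tau_1\ne0$ on all of $\TT^3$ are open conditions on the data. \hfill$\square$

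\medskip
$\bullet$ \textit{Case with $\kappa<0$}.-
The FLRW bounce occurs at $A=0$, that is, at $\rho=\lambda$. We call a connected hypersurface $S$, transverse to $u$, a \emph{regular bounce} if the following hold:
\begin{enumerate}
\item $g$, $u$ and $\rho$ are smooth near $S$, with $B>0$.
\item On $S$ we have $\rho=\lambda$ and $u(u\rho)\neq0$.
\item Off $S$ we have $\rho<\lambda$, and Eq.~(\ref{field}) holds.
\end{enumerate}
No symmetry or smallness is assumed.

\medskip
\textbf{Theorem 4.} \textit{A regular bounce is orthogonal to the flow, and the metric that $g$ induces on it has constant sectional curvature. The vorticity vanishes on every flow line that crosses it.}

\smallskip
\textit{Proof.} The function $A^2=\lambda-\rho$ vanishes on $S$ to exactly second order. On either side, $A$ therefore extends smoothly to $S$, with $u(A)\ne0$. The trace of (\ref{r1}) gives
\begin{equation}\label{ray}
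1-U^{-1}=-\dot\theta-|\Theta|^2+|\omega|^2+\mathrm{div}_q\,a .
\end{equation}
Let hats denote the kinematic quantities of $u$ with respect to $g$, which are smooth, and let $\hat D$ be the gradient projected orthogonally to $u$. Then
\begin{gather*}
\Theta=U^{-1/2}\big(\hat\Theta+\tfrac12u(\ln V)1\big),\qquad \omega=U^{1/2}V^{-1}\hat\omega,\\
\mathrm{div}_q\,a=\frac1{AB^3}\,\mathrm{div}_g\big[B^2(\hat a+\hat D\ln\sqrt U)\big].
\end{gather*}
So $\dot\theta$ and $|\Theta|^2$ are $O(A^{-1})$, and the left side of (\ref{ray}) is bounded. Multiplying (\ref{ray}) by $A^3$ and letting $A\to0$ leaves
\[
\frac{|\hat DA|^2}{2B}+B|\hat\omega|^2=0\qquad\text{on }S .
\]
Both terms must vanish. Thus $S$ is orthogonal to $u$, and $\hat\omega=0$ on $S$. The fluid obeys Euler's equations with respect to $g$ \cite{Cho}, with $\rho+p=B^2-A^2>0$. Conservation of circulation then gives $\hat\omega=0$ along the flow lines.

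We may now write locally $g=-n^2dt^2+h_t$, with $S=\{t=0\}$. Euler's equation $\hat D\ln n=-\hat Dp/(\rho+p)$ shows that $n$ is constant on $S$, as is $B$. For $t\ge0$ put $A=t\psi$, with $\psi>0$ smooth. The lapse and the spatial metric of $q$ are
\[
\tilde n=t^{-1/2}nB^{3/2}\psi^{-1/2},\qquad \tilde h=t\psi B\,h_t .
\]
Hence $\theta=\frac32t^{-1/2}\psi^{1/2}n^{-1}B^{-3/2}+O(t^{1/2})$, and the shear $\mathring\Theta^i{}_j$ is $t^{1/2}$ times a smooth tensor. The connection $\tilde D$ of $\tilde h$ is smooth up to $t=0$. At order $t^{-1/2}$, the momentum constraint $\frac23\partial_i\theta=\tilde D_j\mathring\Theta^j{}_i$ shows that $\psi$ is constant on $S$.

Finally, consider the trace-free evolution equation
\[
\tilde n^{-1}\partial_t\mathring\Theta^i{}_j+\theta\,\mathring\Theta^i{}_j
=\big[\tilde n^{-1}\tilde D^i\tilde D_j\tilde n-R^i{}_j(\tilde h)\big]^{\rm TF}.
\]
The left side is bounded. So is the lapse term, because $t^{1/2}\tilde n$ is constant on $S$. The Ricci term equals $(t\psi B)^{-1}\mathring R^i{}_j(h_0)+O(1)$. Therefore $\mathring R^i{}_j(h_0)=0$, which in three dimensions implies constant sectional curvature. \hfill$\square$

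\medskip
\textit{Conclusions}.-
Nonlinear evolution does not cure the tensor instability of the loitering universe. The growing mode exponentiates into a permanent, position-dependent shear. If its axes do not twist, as in Bianchi I models, the leading curvature term is absent, which is why that class appeared mild. Generic perturbations do twist, and the curvature of the metric seen by matter then grows without bound while the density stays finite. One gravitational wave of arbitrarily small amplitude is enough to restore a singularity at finite proper time. For $\kappa<0$, a fluid element with any vorticity cannot cross a regular bounce, and the bounce surface can carry no inhomogeneous curvature.

Three limits of these results should be kept in mind. For generic data the divergence is established along flow lines of infinite length, and geodesic incompleteness is proved only for the waves of Theorem 3. Theorem 4 gives necessary conditions for a regular bounce, and does not describe what replaces it. We have also assumed a barotropic fluid throughout, so the models of Ref.~\cite{Avelino} are not covered.

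\end{document}
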